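# A SHORT PROOF OF THE LARGE DEVIATION PRINCIPLE FOR PROCESSES WITH DISCONTINUOUS STATISTICS

Claude

*Autonomous unpublished manuscript*

We consider Markov processes on $\mathbb R_+^N$ whose transition mechanism depends on the face of the orthant in which they lie. Ignatiouk-Robert showed that local large deviation estimates on the faces yield a global sample path large deviation principle with a rate function of integral form. We give a short proof of this result under the same hypotheses. Its two inductions over the faces are replaced by one explicit sequence of partitions of the time interval. On these partitions, the upper estimate follows from Fatou's lemma and the lower estimate from Jensen's inequality.

## 1. Introduction

This paper concerns large deviations of Markov processes which are homogeneous on each face

$$B_\Lambda=\{x\in\mathbb R_+^N:\ x_i>0 \text{ if and only if } i\in\Lambda\},\qquad \Lambda\subset\{1,\dots,N\},$$

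but may behave differently on different faces. Queueing networks are the standard examples. For such processes one first estimates the probability of following a straight line in a face. The problem is then to pass to arbitrary paths, which may change face infinitely often.

Let $(X(t))$ be a time-homogeneous Markov process on $E\subset\mathbb R_+^N$ whose paths are right-continuous with left limits. Put $Z_n(t)=X(nt)/n$ and $\mathcal E_n=E/n$. Under $\mathbb P_z$ the process $Z_n$ starts from $z$, and infima and suprema over initial states are always taken in $\mathcal E_n$. We write $D=D([0,T],\mathbb R_+^N)$ for the Skorohod space, $d_S$ for its metric and $\|\cdot\|_\infty$ for the uniform norm.

### 1.1. Sample path large deviation principle

A *rate function* is a lower semicontinuous map $I:D\to[0,+\infty]$. The *sample path large deviation principle* with rate function $I$ consists of the two bounds

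$$\lim_{\varepsilon\to0}\liminf_{n\to\infty}\inf_{|z-x|<\varepsilon}\frac1n\log\mathbb P_z(Z_n\in\mathcal O)\ \ge\ -\inf_{\phi\in\mathcal O:\,\phi(0)=x}I(\phi),\tag{1}$$

$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\sup_{|z-x|<\varepsilon}\frac1n\log\mathbb P_z(Z_n\in F)\ \le\ -\inf_{\phi\in F:\,\phi(0)=x}I(\phi),\tag{2}$$

for all $x\in\mathbb R_+^N$, all open $\mathcal O\subset D$ and all closed $F\subset D$. Dupuis, Ellis and Weiss [6] proved (2) for a wide class of processes with discontinuous statistics, with a rate function which is in general too small for (1).

### 1.2. Local sample path large deviation principle

For a continuous path $\phi:[0,T]\to\mathbb R_+^N$ and $\delta>0$, set

$$w^\delta(\phi)=\lim_{\varepsilon\to0}\liminf_{n\to\infty}\inf_{|z-\phi(0)|<\varepsilon}\frac1n\log\mathbb P_z(\|Z_n-\phi\|_\infty<\delta),$$

$$W^\delta(\phi)=\limsup_{n\to\infty}\sup_{|z-\phi(0)|<\delta}\frac1n\log\mathbb P_z(\|Z_n-\phi\|_\infty<\delta).$$

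As $\delta\downarrow0$, these quantities decrease to limits $w(\phi)$ and $W(\phi)$. A *local* principle identifies the two limits when $\phi$ is piecewise linear.

Dupuis and Ellis [4] obtained such a principle for a general class of queueing networks. Passing to general paths requires an approximation argument. For a discontinuity along one hyperplane, see Blinovskiĭ and Dobrushin [3], Dupuis and Ellis [5], Lemma 7.5.4, and Alanyali and Hajek [1]. Atar and Dupuis [2] treated networks with regular Skorohod problems. Puhalskii and Vladimirov [9] treated join-the-shortest-queue models through a uniqueness property of their fluid equations.

The general result is due to Ignatiouk-Robert [7], who thereby also repaired the proof of the upper bound in [4]. Her argument runs two inductions over the faces. Each inductive step decomposes the path into countably many excursions from a face, and the first induction also requires the study of an auxiliary relaxed functional. We know of no other proof in this generality.

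### 1.3. Results

We reprove the two main theorems of [7], without induction over the faces and without decomposition into excursions.

The proof depends on the choice of interpolation times. A regular grid will not do. For example, let $N=T=1$ and let $\phi(t)$ be the distance from $t$ to a compact set of irrationals in $(0,1)$ of positive measure. Then $\phi$ spends positive time at the origin, while its interpolations at rational times never go there.

We therefore add two points to each cell of a regular grid: *the first and the last time in the cell at which the path has the fewest positive coordinates*. For almost every $t$, once the grid is fine enough, the chord over $t$ lies in the same face as $\phi(t)$. All the faces are thus handled at once, and the same partitions serve for both estimates.

Several ingredients come from earlier work. Cutting a path at its first and last visits to an interface is a familiar device when there is only one interface; compare [3, 5] and, in optimal control, [8]. The concatenation of tube estimates is standard and is used in [4]. From [7] we take the idea of slowing down an interpolation, the semicontinuity argument for comparing faces, and the use of Fatou's lemma. What is new here is the partition of Lemma 3.3 and the explicit slowing down (7), which together remove the inductions.

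Section 2 states the hypotheses and the theorems, and Sections 3 and 4 contain the proofs. No result of the papers cited above is used. We do not revisit the application in [7], which consists in checking the hypotheses for queueing networks.

## 2. General results

### 2.1. Definitions and assumptions

For $x\in\mathbb R_+^N$ let $\Lambda(x)=\{i:x_i>0\}$. Let $\mathbb R^\Lambda$ be the subspace of vectors whose coordinates outside $\Lambda$ vanish, and let $\mathbf 1_\Lambda$ be the indicator vector of $\Lambda$. Piecewise linear paths are continuous and have finitely many pieces. The Lebesgue measure of $A\subset\mathbb R$ is written $|A|$.

The hypotheses are those of [7]. Every point of $\mathbb R_+^N$ is a limit of points $x_n\in\mathcal E_n$, so that $w\le W\le0$. Moreover, there are convex functions $L_\Lambda:\mathbb R^N\to[0,+\infty]$ such that the following hold for all $\Lambda\subset\{1,\dots,N\}$ and all $T>0$.

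$(A_1)$ If $\phi:[0,T]\to\mathbb R_+^N$ has constant velocity $v$ and $\phi(t)\in B_\Lambda$ for $0<t<T$, then $w(\phi)\ge-TL_\Lambda(v)$.

$(A_2)$ $L_{\{1,\dots,N\}}$ is finite on some neighborhood of the origin.

$(A_3)$ If $x,y\in B_\Lambda$ and $\tau_{\Lambda,n}$ is the first time at which a coordinate of $Z_n$ with index in $\Lambda$ vanishes, then

$$\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{|z-x|<\delta}\frac1n\log\mathbb P_z\big(|Z_n(T)-y|<\delta,\ \tau_{\Lambda,n}>T\big)\le-TL_\Lambda\Big(\frac{y-x}{T}\Big).$$

Put $L(x,v)=L_{\Lambda(x)}(v)$. For an absolutely continuous path $\phi:[0,T]\to\mathbb R_+^N$, let

$$J(\phi)=\int_0^TL(\phi(t),\dot\phi(t))\,dt.$$

A nonnegative function has derivative zero at every interior zero at which it is differentiable. Hence

$$\dot\phi(t)\in\mathbb R^{\Lambda(\phi(t))}\qquad\text{for almost every } t.\tag{3}$$

By (3) and Lemma 3.2(a) below, the integrand of $J$ is measurable. For $\phi\in D$ define

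$$I(\phi)=\lim_{\delta\to0}\ \inf\{J(\psi):\ \psi\text{ piecewise linear},\ d_S(\phi,\psi)<\delta\},$$

with $\inf\emptyset=+\infty$. This function is lower semicontinuous by construction.

We use three elementary properties of the Skorohod metric. First, $d_S(\omega,\phi)\le\|\omega-\phi\|_\infty$. Second, $\omega\mapsto\omega(0)$ is continuous on $D$. Third, if $\phi$ is continuous, then $\omega\mapsto\|\omega-\phi\|_\infty$ is continuous on $D$, because composing $\omega$ with a time change $\lambda$ alters this distance by at most $\|\phi\circ\lambda-\phi\|_\infty$. In particular, Skorohod convergence to a continuous path is uniform.

### 2.2. The main theorems

**THEOREM 1.** *Assume $(A_1)$–$(A_3)$. Then every absolutely continuous path $\phi:[0,T]\to\mathbb R_+^N$ satisfies*

$$I(\phi)=\int_0^TL(\phi(t),\dot\phi(t))\,dt=-W(\phi)=-w(\phi).$$

As in [7], a rate function $\tilde I$ is called *good* if it is finite only on absolutely continuous paths and the set $\{\phi:\phi(0)\in V,\ \tilde I(\phi)\le c\}$ is compact in $D$ for every compact $V\subset\mathbb R_+^N$ and every $c>0$.

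**THEOREM 2.** *Assume $(A_1)$–$(A_3)$, and assume that the upper bound (2) holds with some good rate function $\tilde I$. Then $I$ is a good rate function, and the sample path large deviation principle holds with rate function $I$.*

Thus, in Theorem 2, $I$ equals $J$ on absolutely continuous paths and $+\infty$ elsewhere.

Theorem 1 has two steps. We approximate $\phi$ by piecewise linear paths whose cost is asymptotically at most $J(\phi)$ (Proposition 3.1), and we show that $W(\phi)\le-J(\phi)$ (Proposition 3.2). Theorem 2 then follows by the usual covering argument.

## 3. Proof of Theorem 1

Conditions $(A_1)$–$(A_3)$ are in force throughout this section.

**PROPOSITION 3.1.** *For every absolutely continuous $\phi:[0,T]\to\mathbb R_+^N$ there are piecewise linear paths $\psi_m:[0,T]\to\mathbb R_+^N$ such that*

$$\psi_m(0)=\phi(0),\qquad\|\psi_m-\phi\|_\infty\to0,\qquad\limsup_{m\to\infty}J(\psi_m)\le J(\phi).$$

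Three lemmas precede the proof. The first contains all the probability needed for Theorem 1.

Given a continuous path $\phi$, call an interval $[a,b]$ with $a<b$ *admissible, of type $\Lambda$,* if $\phi(a),\phi(b)\in B_\Lambda$ and $\phi_i>0$ on $[a,b]$ for every $i\in\Lambda$. The path may leave $B_\Lambda$ between $a$ and $b$.

**LEMMA 3.1.** *Let $\phi:[0,T]\to\mathbb R_+^N$ be continuous.*

(a) *If continuous paths $\psi_m$ converge uniformly to $\phi$, then $\limsup_m W(\psi_m)\le W(\phi)$. If also $\psi_m(0)=\phi(0)$, then $\limsup_m w(\psi_m)\le w(\phi)$.*

(b) *If $\phi$ is piecewise linear, then $-J(\phi)\le w(\phi)\le W(\phi)$.*

(c) *For every finite partition of $[0,T]$,*

$$W(\phi)\le-\sum(b-a)\,L\Big(\phi(a),\frac{\phi(b)-\phi(a)}{b-a}\Big),$$

*where the sum runs over the admissible intervals $[a,b]$ of the partition.*

PROOF. If $\|\psi-\phi\|_\infty<\delta$, the $\delta$-tube around $\psi$ lies in the $2\delta$-tube around $\phi$. Hence $W(\psi)\le W^{2\delta}(\phi)$, and also $w(\psi)\le w^{2\delta}(\phi)$ when $\psi(0)=\phi(0)$. This gives (a).

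For $0<a<T$, let $\phi^-$ be the restriction of $\phi$ to $[0,a]$, and let $\phi^+=\phi(a+\cdot)$ on $[0,T-a]$. Write $p_z(\phi,\delta)=\mathbb P_z(\|Z_n-\phi\|_\infty<\delta)$, the norm being taken over the domain of the path. For $0<\eta\le\delta$, the Markov property at time $a$ gives

$$p_z(\phi^-,\eta)\inf_{|y-\phi(a)|<\eta}p_y(\phi^+,\delta)\ \le\ p_z(\phi,\delta)\ \le\ p_z(\phi^-,\delta)\sup_{|y-\phi(a)|<\delta}p_y(\phi^+,\delta).$$

The right inequality yields $W^\delta(\phi)\le W^\delta(\phi^-)+W^\delta(\phi^+)$. The left one, on letting $n\to\infty$, $\varepsilon\to0$ and $\eta\to0$ in this order, yields $w^\delta(\phi)\ge w(\phi^-)+w^\delta(\phi^+)$. Therefore

$$w(\phi)\ge w(\phi^-)+w(\phi^+),\qquad W(\phi)\le W(\phi^-)+W(\phi^+).\tag{4}$$

A linear piece from $x$ to $y$ lies in $B_{\Lambda(x)\cup\Lambda(y)}$ at all interior times. So (b) follows from (4) and $(A_1)$.

On an admissible interval of type $\Lambda$, the coordinates $\phi_i$, $i\in\Lambda$, are bounded away from zero. A process staying in a sufficiently thin tube around $\phi$ thus keeps these coordinates positive, and $(A_3)$ bounds the value of $W$ on this piece by minus the corresponding term in (c). On the other pieces we use $W\le0$. Now (c) follows from (4). □

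The functions $L_\Lambda$ may take the value $+\infty$, so their lower semicontinuity does not follow from convexity. It does follow from the local estimates.

**LEMMA 3.2.** (a) *Each $L_\Lambda$ is lower semicontinuous on $\mathbb R^\Lambda$.*

(b) *There are $r>0$ and $C<\infty$ such that $L_\Lambda(v)\le C$ for every $\Lambda$ and every $v\in\mathbb R^\Lambda$ with $|v|\le r$.*

PROOF. Let $\Lambda\subset\Lambda'$ and $v\in\mathbb R^\Lambda$, and let $v_m\in\mathbb R^{\Lambda'}$ converge to $v$. On $[0,1]$ consider the paths

$$\psi(t)=(1+|v|)\mathbf 1_\Lambda+tv,\qquad\psi_m(t)=\psi(t)+t(v_m-v)+\big(|v_m-v|+1/m\big)\mathbf 1_{\Lambda'}.$$

They lie in $B_\Lambda$ and $B_{\Lambda'}$ respectively, their velocities are $v$ and $v_m$, and $\psi_m\to\psi$ uniformly. Parts (b), (a) and (c) of Lemma 3.1 give, in turn,

$$-\liminf_mL_{\Lambda'}(v_m)\le\limsup_mW(\psi_m)\le W(\psi)\le-L_\Lambda(v).$$

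Taking $\Lambda'=\Lambda$ proves (a). Taking $\Lambda'=\{1,\dots,N\}$ and $v_m=v$ shows that $L_\Lambda\le L_{\{1,\dots,N\}}$ on $\mathbb R^\Lambda$. By $(A_2)$ and convexity, $L_{\{1,\dots,N\}}$ is bounded near the origin, which proves (b). □

The next lemma replaces the inductions of [7].

**LEMMA 3.3.** *Let $\phi:[0,T]\to\mathbb R_+^N$ be continuous. There are finite partitions $\pi_m$ of $[0,T]$, of mesh at most $T/m$, with the following property. For every $t$ outside a countable set and for all sufficiently large $m$ (depending on $t$), the point $t$ is interior to an interval of $\pi_m$ which is admissible of type $\Lambda(\phi(t))$.*

PROOF. Divide $[0,T]$ into $m$ closed cells of equal length. The number of positive coordinates of $\phi(s)$ is a lower semicontinuous function of $s$, so its minimizers in a cell form a nonempty compact set. Let $\pi_m$ consist of the endpoints of the cells, together with the first and the last minimizer in each cell.

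Fix $t$ outside the countable set $\bigcup_m\pi_m$, and put $\Lambda=\Lambda(\phi(t))$. By continuity, for all large $m$ the coordinates $\phi_i$, $i\in\Lambda$, are positive throughout the cell containing $t$. On this cell $\Lambda(\phi(s))\supset\Lambda$, with equality at $s=t$. Its minimizers are therefore exactly the times at which $\phi$ is in $B_\Lambda$, and $t$ is one of them. The first and the last of these times are consecutive points of $\pi_m$. They bound an admissible interval of type $\Lambda$, which contains $t$ in its interior because $t\notin\pi_m$. □

PROOF OF PROPOSITION 3.1. Let $0=t_0<\dots<t_p=T$ be the points of $\pi_m$; we suppress $m$ in the notation where possible. The chord from $\phi(t_{k-1})$ to $\phi(t_k)$ lies, at interior times, in the face with index set

$$\Lambda_k=\Lambda(\phi(t_{k-1}))\cup\Lambda(\phi(t_k)).$$

Split $(t_{k-1},t_k)$ into the set $G_k$ of times at which $\phi(t)\in B_{\Lambda_k}$ and its complement $H_k$. With $r$ and $C$ as in Lemma 3.2, put

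$$\sigma_k=\int_{H_k}\Big(1+\frac{|\dot\phi(t)|}{r}\Big)dt,\qquad\varepsilon_m=\sum_{k=1}^p\sigma_k.$$

By Lemma 3.3, almost every $t$ lies outside $\bigcup_kH_k$ for all large $m$. Since $\dot\phi$ is integrable, dominated convergence gives

$$\varepsilon_m\to0.\tag{5}$$

The vector $\int_{H_k}\dot\phi\,dt$ has norm at most $r\sigma_k$. It equals $\phi(t_k)-\phi(t_{k-1})-\int_{G_k}\dot\phi\,dt$, so by (3) it belongs to $\mathbb R^{\Lambda_k}$. Hence

$$\phi(t_k)-\phi(t_{k-1})=\int_{G_k}\dot\phi(t)\,dt+\sigma_ku_k\qquad\text{for some }u_k\in\mathbb R^{\Lambda_k}\text{ with }|u_k|\le r.\tag{6}$$

We run through the $k$th chord in time

$$h_k=|G_k|+\sigma_k.\tag{7}$$

That is, we put $s_0=0$ and $s_k=h_1+\dots+h_k$, and we let $\psi_m$ be linear on each $[s_{k-1},s_k]$, with $\psi_m(s_k)=\phi(t_k)$ for $0\le k\le p$. Since $\sigma_k\ge|H_k|$, we have $0\le h_k-(t_k-t_{k-1})\le\sigma_k$, and so

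$$t_k\le s_k\le t_k+\varepsilon_m.\tag{8}$$

By (6) and (7), the velocity on the $k$th piece is an average of the velocities $\dot\phi(t)$, $t\in G_k$, and of $u_k$, the latter having weight $\sigma_k/h_k$. Jensen's inequality bounds the cost of this piece:

$$h_kL_{\Lambda_k}\Big(\frac{\phi(t_k)-\phi(t_{k-1})}{h_k}\Big)\le\int_{G_k}L_{\Lambda_k}(\dot\phi(t))\,dt+\sigma_kL_{\Lambda_k}(u_k)\le\int_{t_{k-1}}^{t_k}L(\phi(t),\dot\phi(t))\,dt+C\sigma_k.$$

By (8), $s_p\ge T$, and we restrict $\psi_m$ to $[0,T]$. As $L\ge0$, summing over $k$ gives

$$J(\psi_m)\le J(\phi)+C\varepsilon_m.$$

Finally, let $s\in[s_{k-1},s_k]\cap[0,T]$. Then $\psi_m(s)$ is a convex combination of $\phi(t_{k-1})$ and $\phi(t_k)$, and by (8) both $t_{k-1}$ and $t_k$ are within $T/m+\varepsilon_m$ of $s$. Thus $\|\psi_m-\phi\|_\infty\to0$, by (5) and the uniform continuity of $\phi$. □

**PROPOSITION 3.2.** *Every absolutely continuous $\phi:[0,T]\to\mathbb R_+^N$ satisfies $W(\phi)\le-J(\phi)$.*

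PROOF. If $t$ is interior to an admissible interval $[a,b]$ of $\pi_m$, put

$$f_m(t)=L\Big(\phi(a),\frac{\phi(b)-\phi(a)}{b-a}\Big),$$

and put $f_m(t)=0$ otherwise. Lemma 3.1(c) says that $W(\phi)\le-\int_0^Tf_m\,dt$.

Let $t$ be a point of differentiability of $\phi$ outside the exceptional set of Lemma 3.3, and let $\Lambda=\Lambda(\phi(t))$. For large $m$ we have $f_m(t)=L_\Lambda(v_m)$, where $v_m\in\mathbb R^\Lambda$ is the difference quotient of $\phi$ over an interval of length at most $T/m$ containing $t$. Since $v_m\to\dot\phi(t)$, Lemma 3.2(a) gives

$$\liminf_mf_m(t)\ge L(\phi(t),\dot\phi(t)).$$

Fatou's lemma completes the proof. □

PROOF OF THEOREM 1. The paths $\psi_m$ of Proposition 3.1 show that $I(\phi)\le J(\phi)$. By parts (a) and (b) of Lemma 3.1, they also give

$$w(\phi)\ge\limsup_mw(\psi_m)\ge-J(\phi).$$

Together with Proposition 3.2 and $w\le W$, this proves that $w(\phi)=W(\phi)=-J(\phi)$.

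Next choose piecewise linear paths $\chi_m$ with $d_S(\chi_m,\phi)\to0$ and $J(\chi_m)\to I(\phi)$. They converge uniformly, because $\phi$ is continuous. The same two parts of Lemma 3.1 give

$$-J(\phi)=W(\phi)\ge\limsup_mW(\chi_m)\ge-I(\phi).$$

Hence $I(\phi)=J(\phi)$. □

## 4. Proof of Theorem 2

This deduction is the standard one, also followed in [7], and is included for completeness. The hypotheses of Theorem 2 are assumed throughout.

**LEMMA 4.1.** *We have $\tilde I\le I$ on $D$, and $I$ is a good rate function.*

PROOF. Let $\psi$ be piecewise linear. The set $F_\delta=\{\omega\in D:\|\omega-\psi\|_\infty\le\delta\}$ is closed. By Lemma 3.1(b) and the bound (2) for $\tilde I$,

$$-J(\psi)\le w^\delta(\psi)\le-\inf_{F_\delta}\tilde I.$$

Letting $\delta\to0$ and using the lower semicontinuity of $\tilde I$, we get $\tilde I(\psi)\le J(\psi)$. The definition of $I$ and the same semicontinuity then give $\tilde I\le I$ everywhere.

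Consequently $I$ is finite only on absolutely continuous paths. For compact $V$, the set $\{\phi:\phi(0)\in V,\ I(\phi)\le c\}$ is closed and is contained in the corresponding compact set for $\tilde I$. It is therefore compact. □

**LEMMA 4.2.** *The lower bound (1) holds with the rate function $I$.*

PROOF. Let $\phi\in\mathcal O$ satisfy $\phi(0)=x$ and $I(\phi)<\infty$. By Lemma 4.1, $\phi$ is absolutely continuous. For small $\delta$, the open set $\mathcal O$ contains the $\delta$-tube around $\phi$. The left side of (1) is then at least $w^\delta(\phi)\ge w(\phi)$, and $w(\phi)=-I(\phi)$ by Theorem 1. □

**LEMMA 4.3.** *The upper bound (2) holds with the rate function $I$.*

PROOF. We may suppose that $c_0=\inf\{I(\phi):\phi\in F,\ \phi(0)=x\}$ is positive. Fix $0<c<c_0$. The set

$$K=\{\phi\in F:\ \phi(0)=x,\ \tilde I(\phi)\le c\}$$

is compact and consists of absolutely continuous paths. By Theorem 1, each $\phi\in K$ satisfies $W(\phi)=-I(\phi)<-c$, so $W^{\delta_\phi}(\phi)<-c$ for some $\delta_\phi>0$.

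The tubes $\{\omega:\|\omega-\phi\|_\infty<\delta_\phi\}$, $\phi\in K$, are open, and finitely many of them cover $K$. Let $U$ be the union of such a finite family. For each tube of the family, the left side of (2) is at most $-c$.

The set $F\setminus U$ is closed, and $\tilde I>c$ on those of its paths which start at $x$. By the bound (2) for $\tilde I$, the left side of (2) is at most $-c$ for this set as well. The union bound now gives the same estimate for $F$, and we let $c\uparrow c_0$. □

Lemmas 4.1–4.3 together prove Theorem 2.

## REFERENCES

[1] Alanyali, M. and Hajek, B. (1998). On large deviations of Markov processes with discontinuous statistics. *Ann. Appl. Probab.* **8** 45–66.

[2] Atar, R. and Dupuis, P. (1999). Large deviations and queueing networks: Methods for rate function identification. *Stochastic Process. Appl.* **84** 255–296.

[3] Blinovskiĭ, V. M. and Dobrushin, R. L. (1994). Process level large deviations for a class of piecewise homogeneous random walks. In *The Dynkin Festschrift: Markov Processes and Their Applications* 1–59. Birkhäuser, Boston.

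[4] Dupuis, P. and Ellis, R. S. (1995). The large deviation principle for a general class of queueing systems. I. *Trans. Amer. Math. Soc.* **347** 2689–2751.

[5] Dupuis, P. and Ellis, R. S. (1997). *A Weak Convergence Approach to the Theory of Large Deviations.* Wiley, New York.

[6] Dupuis, P., Ellis, R. S. and Weiss, A. (1991). Large deviations for Markov processes with discontinuous statistics. I. General upper bounds. *Ann. Probab.* **19** 1280–1297.

[7] Ignatiouk-Robert, I. (2005). Large deviations for processes with discontinuous statistics. *Ann. Probab.* **33** 1479–1508. arXiv:math/0409392.

[8] Imbert, C., Monneau, R. and Zidani, H. (2013). A Hamilton–Jacobi approach to junction problems and application to traffic flows. *ESAIM Control Optim. Calc. Var.* **19** 129–166.

[9] Puhalskii, A. A. and Vladimirov, A. A. (2007). A large deviation principle for join the shortest queue. *Math. Oper. Res.* **32** 700–710.
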